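\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem*{Claim}{Claim}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rado}{\mathsf{R}}
\newcommand{\on}{{\restriction}}
\newcommand{\forces}{\Vdash}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\title{Rado's conjecture for squarefree and chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rado's conjecture says that an interval graph is countably chromatic
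whenever its subgraphs of size $\aleph_1$ are. We answer questions of
Dorais about the same statement for other classes of graphs.
\begin{enumerate}
\item In ZFC, the statement for squarefree graphs is equivalent to the
statement for chordal graphs. In particular, it is consistent relative
to large cardinals.
\item Relative to a strongly compact cardinal, Rado's conjecture does
not imply the statement for chordal graphs, and the statement for
chordal graphs does not imply the one for $\sigma$-treeable graphs.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

\begin{Definition}
A graph is \emph{non-reflecting} if it is not countably chromatic,
although all its subgraphs of cardinality at most $\aleph_1$ are. For a
class $\mathcal C$ of graphs, $\Rado(\mathcal C)$ is the statement that
no member of $\mathcal C$ is non-reflecting.

A graph is \emph{squarefree} if it has no induced cycle of length $4$,
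and \emph{chordal} if it has no induced cycle of length at least $4$. It
is \emph{$\sigma$-treeable} if its vertices can be partially ordered so
that adjacent vertices are comparable and the predecessors of each
vertex form a countable chain.
\end{Definition}

Rado \cite{Ra} conjectured $\Rado(\text{interval graphs})$, and
Todor\v cevi\'c \cite{T83} proved this consistent relative to a
supercompact cardinal. Dorais \cite{Do} showed that
\begin{equation}\label{chain}
\Rado(\sigma\text{-treeable})\ \Longrightarrow\ \Rado(\text{chordal})\
\Longrightarrow\ \text{Rado's conjecture},
\end{equation}
and that a supercompact cardinal gives the consistency of all three
statements. He asked whether $\Rado(\text{squarefree})$ is consistent
relative to large cardinals. (The dual statement, about covering
squarefree graphs by cliques, holds in ZFC by a theorem of Wagon
\cite{Wa}.) He also left open whether either implication in
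\eqref{chain} is strict.

We answer both questions. In section~\ref{zfc} we prove in ZFC:
\begin{quote}
$\Rado(\text{squarefree})$ is equivalent to $\Rado(\text{chordal})$.
\end{quote}
So the answer to the first question is yes. The proof is a short closure
argument of a kind that goes back to Erd\H os and Hajnal \cite{EH}.

Most of the paper is concerned with the second question. In
section~\ref{con} we show, starting from a strongly compact cardinal,
that neither implication in \eqref{chain} can be reversed. For example,
Rado's conjecture is consistent with the existence of a non-reflecting
chordal graph of size $\aleph_2$.

We add the non-reflecting graph by finite conditions, together with
colourings of its small parts, and interleave this forcing with
collapses. To keep the weaker reflection principle we have to control
the forcing which colours the whole graph. The main point is that,
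apart from a countable partition, its infinite antichains come from
cliques of the generic graph, and we can decide which cliques there are.

\section{A theorem of ZFC}\label{zfc}

Let $\mathcal K$ be the class of graphs with no induced complete
bipartite subgraph $K_{2,\aleph_1}$. Chordal graphs are squarefree, and
squarefree graphs belong to $\mathcal K$.

\begin{Theorem}\label{squarefree}
The statements $\Rado(\text{\rm chordal})$,
$\Rado(\text{\rm squarefree})$ and $\Rado(\mathcal K)$ are equivalent.
\end{Theorem}

\begin{Remark}
The theorem applies to the graphs with no induced $K_{2,n}$, for any
finite $n$. We do not know whether the reflection statement for graphs
with no induced $K_{3,3}$ is consistent.
\end{Remark}

\begin{proof}[Proof of \ref{squarefree}]
It is enough to show that a non-reflecting graph $G\in\mathcal K$ of
least cardinality has a non-reflecting induced chordal subgraph. Let
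$(v_\alpha:\alpha<\lambda)$ list the vertices of $G$, where
$\lambda=|G|\ge\aleph_2$. By minimality, all induced subgraphs of size
less than $\lambda$ are countably chromatic.

In particular, every uncountable set of vertices has an uncountable
independent subset. As $G\in\mathcal K$, two distinct non-adjacent
vertices therefore have only countably many common neighbours. Call a
set $A$ \emph{closed} if it contains the common neighbours of any two of
its members that are distinct and non-adjacent. Note that
\begin{equation}\label{closed}
\text{if $A$ is closed and $x\notin A$, then the neighbours of $x$ in $A$
form a clique.}
\end{equation}

Let $A_\alpha$ be the least closed set containing
$\{v_\beta:\beta<\alpha\}$. The sequence $(A_\alpha:\alpha<\lambda)$ is
increasing and continuous, $A_0=\emptyset$, and
$|A_\alpha|\le|\alpha|+\aleph_0<\lambda$. So the layers
$A_{\alpha+1}\setminus A_\alpha$ partition $G$, and each of them is
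countably chromatic. Colouring every layer separately, we write the
vertex set as $\bigcup_{n<\omega}X_n$, where each $X_n$ meets each layer
in an independent set.

The graph induced on $X_n$ is chordal. Indeed, take a cycle of length at
least $4$ in $X_n$, and a vertex $x$ of the cycle whose layer
$A_{\alpha+1}\setminus A_\alpha$ is as high as possible. The two
neighbours of $x$ on the cycle are not in this layer, so they lie in
$A_\alpha$. By \eqref{closed} they are adjacent.

Since $G$ is not countably chromatic, some $X_n$ is not countably
chromatic, and this $X_n$ is non-reflecting.
\end{proof}

\section{Consistency}\label{con}

\begin{Theorem}\label{main}
Assume that $\kappa$ is strongly compact. For each of the following
statements there is a forcing extension in which it holds and
$\kappa=\aleph_2=2^{\aleph_0}$.
\begin{enumerate}
\item[(A)] Rado's conjecture holds, and there is a non-reflecting
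chordal graph of size $\aleph_2$.
\item[(B)] $\Rado(\text{\rm squarefree})$ holds, and there is a
non-reflecting triangle-free $\sigma$-treeable graph of size $\aleph_2$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
We treat the two cases together. The forcings differ in a single clause,
\ref{pdef}(4). Our graphs are relatives of those of Hajnal and M\'at\'e
\cite{HM}, and forcing graphs with finite conditions is a familiar
method, see \cite{KS}. The collapse is Mitchell's \cite{Mi}, with our
forcing in place of the Cohen reals, and we analyse it in the manner of
Abraham \cite{Ab}. For Rado's conjecture in models of Mitchell type see
\cite{Zh}. We do not know whether the implications in \eqref{chain} can
be reversed under CH.
\end{Remark}

We will use the following known results.

\begin{Fact}\label{known}
\begin{enumerate}
\item (\cite{T83}; see also \cite[\S2]{Do}.) Rado's conjecture holds iff
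there is no tree whose comparability graph is non-reflecting.
\item (\cite[\S4]{Do}.) Every chordal graph has an orientation in which
the in-neighbours of each vertex form a clique. A chordal graph without
uncountable cliques is $\sigma$-treeable.
\item (Galvin; see \cite[\S4]{Do}.) The vertices of a $\sigma$-treeable
graph can be split into countably many sets, on each of which the
witnessing order is well-founded.
\item (\cite[Theorem 1]{T85}.) Suppose that whenever a partial order $S$
is split into countably many parts, some part contains a chain of type
$\omega$. Then every colouring of the comparable pairs of $S$ with
finitely many colours has a homogeneous chain of type $\omega+2$.
\end{enumerate}
\end{Fact}

A tree is \emph{special} if it is a countable union of antichains. A
subset of a tree without infinite chains is special, so
\ref{known}(4) applies to every non-special tree.

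\begin{Notation}
\begin{enumerate}
\item In a forcing notion, $q\le p$ means that $q$ is stronger than $p$.
\item $T_\alpha$ is the tree of all sequences of ordinals below $\alpha$
of countable length, ordered by inclusion.
\item A \emph{vertex} is a sequence $x$ of ordinals of length
$\delta+1$, where $\delta>0$ is a countable limit ordinal and
$x(\delta)<\delta$. We put $\ell(x)=x(\delta)$. The set of vertices in
$T_\alpha$ is $W_\alpha$.
\item For vertices $x,y$ we write $y\prec x$ if $y\subsetneq x$ and
$\dom y>\ell(x)$.
\end{enumerate}
\end{Notation}

\begin{Definition}\label{pdef}
For an ordinal $\alpha$, let $\PP_\alpha$ consist of all
$$p=\bigl(u^p,\ (\eta^p_x:x\in u^p),\ (K^p_x:x\in u^p),\ c^p\bigr)$$
with the following properties.
\begin{enumerate}
\item $u^p$ is a finite subset of $W_\alpha$.
\item $\eta^p_x\in2^{<\omega}$.
\item $K^p_x\subseteq\{y\in u^p:y\prec x\}$. The \emph{graph of $p$} is
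the graph on $u^p$ which joins each $x$ to the members of $K^p_x$.
\item In this graph, each $K^p_x$ is a clique (in case A), or each
$K^p_x$ is independent (in case B).
\item $c^p$ is a finite function into $\omega$, defined on some pairs
$(\xi,x)$ with $\xi<\alpha$ and $x\in u^p\cap W_\xi$. If $y\in K^p_x$,
then $c^p(\xi,x)\ne c^p(\xi,y)$ whenever both are defined.
\end{enumerate}
We let $q\le p$ iff $u^p\subseteq u^q$, $c^p\subseteq c^q$, and for all
$x\in u^p$:
\begin{itemize}
\item[--] $\eta^p_x\subseteq\eta^q_x$ and $K^q_x\cap u^p=K^p_x$;
\item[--] $\eta^p_x\subseteq\eta^q_y$ for all $y\in K^q_x\setminus u^p$.
\end{itemize}
\end{Definition}

This relation is transitive. For $p\in\PP_\beta$ and $\alpha\le\beta$,
we obtain $p\on\alpha\in\PP_\alpha$ by keeping only the vertices in
$W_\alpha$ and the values $c^p(\xi,x)$ with $\xi<\alpha$. Since
$K^p_x\subseteq W_\alpha$ for $x\in u^p\cap W_\alpha$, we have
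$p\le p\on\alpha$, and restriction preserves the order.

\begin{Definition}
The set $\supp p$ consists of the vertices in $u^p$ and the ordinals
$\xi$ that occur as first coordinates in $\dom c^p$. An
\emph{isomorphism} from $p$ to $p'$ is a bijection from $\supp p$ to
$\supp p'$ which takes vertices to vertices and ordinals to ordinals,
and carries $\eta^p,K^p,c^p$ to $\eta^{p'},K^{p'},c^{p'}$.

We call $p$ and $p'$ \emph{twins over $\Delta$} if
$\Delta=\supp p\cap\supp p'$, some isomorphism from $p$ to $p'$ fixes
$\Delta$ pointwise, and $K^p_x\subseteq\Delta$ for all vertices
$x\in\Delta$.
\end{Definition}

\begin{Lemma}\label{amalg}
Let $\alpha\le\beta$, and let $p,p'\in\PP_\beta$ be twins over $\Delta$.
Assume that $q\in\PP_\alpha$ extends $p\on\alpha$ and $p'\on\alpha$, and
that no edge of $q$ joins $u^p\setminus\Delta$ to
$u^{p'}\setminus\Delta$. Then there is $r\le p,p'$ in $\PP_\beta$ with
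$r\on\alpha=q$.
\end{Lemma}

\begin{proof}
Let $u^r=u^q\cup u^p\cup u^{p'}$ and $c^r=c^q\cup c^p\cup c^{p'}$. For
$x\in u^q$ take $\eta^r_x$ and $K^r_x$ from $q$. For the other vertices,
which lie outside $W_\alpha$, take them from $p$ or from $p'$. The
definition of twins shows that there is no ambiguity, and that $c^r$ is
a function.

The graph of $r$ induces the given graphs on $u^q$, on $u^p$ and on
$u^{p'}$. This yields \ref{pdef}(4), and also \ref{pdef}(5) for
$\xi<\alpha$. Let $\xi\ge\alpha$, and let $x,y$ be adjacent in $r$, with
$c^r(\xi,x)$ and $c^r(\xi,y)$ defined. Then $x,y\in u^p\cup u^{p'}$.
Every edge of $r$ is an edge of $q$, $p$ or $p'$, so by the assumption
on $q$ we may suppose that $x,y\in u^p$. If $\xi\in\supp p$, then any
value $c^{p'}(\xi,z)$ with $z\in u^p$ has $\xi,z\in\Delta$ and equals
$c^p(\xi,z)$; so both colours come from $p$. If $\xi\notin\supp p$, both
come from $p'$. Either way they differ.

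So $r$ is a condition, and $r\on\alpha=q$. The vertices outside
$W_\alpha$ have kept their sets $K_x$, and $q$ extends both
restrictions. Hence $r\le p,p'$.
\end{proof}

\begin{Corollary}\label{ccc}
\begin{enumerate}
\item If $p\in\PP_\beta$, $q\in\PP_\alpha$ and $q\le p\on\alpha$, then
there is $r\le p$ with $r\on\alpha=q$. In particular, $\PP_\alpha$ is a
complete suborder of $\PP_\beta$.
\item The union of two twins is a common extension of them.
\item $\PP_\beta$ is ccc.
\end{enumerate}
\end{Corollary}

\begin{proof}
For (1) take $p'=p$ in the lemma, and for (2) take $\alpha=0$. For (3),
thin out an uncountable family of conditions so that the supports form a
$\Delta$-system with root $\Delta$ and the conditions are isomorphic
over $\Delta$. The vertices in $\Delta$ have countably many initial
segments. So all but countably many of the conditions satisfy
$K^p_x\subseteq\Delta$ for every vertex $x\in\Delta$, and any two of
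these are twins.
\end{proof}

\begin{Definition}
If $g\subseteq\PP_\lambda$ is generic, let $K_x$ be the union of the
sets $K^p_x$, and $r_x$ the union of the strings $\eta^p_x$, for
$p\in g$. The \emph{generic graph} $G$ has vertex set $W_\lambda$ and
joins each $x$ to the members of $K_x$.
\end{Definition}

\begin{Fact}\label{generic}
\begin{enumerate}
\item $G$ is $\sigma$-treeable. It is chordal in case A and
triangle-free in case B.
\item The $r_x$ are distinct elements of $2^\omega$. For every $x$ and
$n$, only finitely many $y\in K_x$ have $r_y\on n\ne r_x\on n$.
\item For $\xi<\lambda$, the subgraph induced on $W_\xi$ is countably
chromatic.
\end{enumerate}
\end{Fact}

\begin{proof}
Any vertex can be added to a condition as an isolated vertex, any
$\eta_x$ can be lengthened arbitrarily, and any pair $(\xi,x)$ with
$x\in W_\xi$ can be put into the domain of $c$ by using a new colour.
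This gives (3) and the first half of (2). If $p\in g$ and $\eta^p_x$ has
length at least $n$, then $r_y\on n=r_x\on n$ for all
$y\in K_x\setminus u^p$. For (1), the order $\subsetneq$ witnesses
$\sigma$-treeability. If $x$ has maximal length on a cycle, its two
neighbours on the cycle lie in $K_x$, and \ref{pdef}(4) applies.
\end{proof}

\begin{Lemma}\label{uncountable}
If $\lambda\ge\omega_1$, then $\PP_\lambda$ forces that $G$ is not
countably chromatic.
\end{Lemma}

\begin{proof}
Fix $p^*\in\PP_\lambda$ and a name $\dot d$ for a function from
$W_\lambda$ to $\omega$. We look for an extension of $p^*$ forcing that
some edge is monochromatic.

A \emph{pattern} is a tuple $(p,t,D,k)$ such that $p\le p^*$,
$t\in u^p$, $p\forces\dot d(t)=k$, $D\subseteq\supp p\setminus\{t\}$,
and $K^p_x\subseteq D$ whenever $x=t$ or $x$ is a vertex in $D$. A
\emph{copy} of it is a pattern $(p',t',D,k)$ such that
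$\ell(t')=\ell(t)$ and some isomorphism from $p$ to $p'$ fixes $D$
pointwise and sends $t$ to $t'$. The pattern is \emph{free above}
$s\in T_\lambda$ if for every $s'\supseteq s$ in $T_\lambda$ and every
countable $Z\subseteq W_\lambda\cup\lambda$ it has a copy with
$s'\subsetneq t'$ and $\supp p'\cap Z\subseteq D$.

\begin{Claim}
Given $s_0\in T_\lambda$, $\ell<\omega_1$ and a countable
$Z_0\subseteq W_\lambda\cup\lambda$, there is a pattern $(p,t,D,k)$ with
$\ell(t)=\ell$ and $\supp p\cap Z_0\subseteq D$ which is free above some
$s\supseteq s_0$.
\end{Claim}

To prove the claim, take a countable elementary submodel $M$ of a large
$H(\chi)$ containing $\lambda,p^*,\dot d,s_0,\ell,Z_0$. Let
$b\supseteq s_0$ be the union of an increasing $\omega$-sequence in
$T_\lambda\cap M$ that meets every dense subset of $T_\lambda$ lying in
$M$. Then $\dom b=M\cap\omega_1$, so $t=b^\frown\langle\ell\rangle$ is a
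vertex and $t\notin M$. Choose $p\le p^*$ and $k$ with $t\in u^p$ and
$p\forces\dot d(t)=k$, and put $D=\supp p\cap M$. A vertex which is a
proper initial segment of $t$, or of a vertex in $M$, belongs to $M$.
So $(p,t,D,k)$ is a pattern, and $\supp p\cap Z_0\subseteq D$.

The set of copies of this pattern is determined by $D$, $k$, $\ell$ and
a finite isomorphism type, so it belongs to $M$. Hence so does the set
of all $s\in T_\lambda$ for which one of the following holds:
\begin{itemize}
\item[--] the pattern is free above $s$;
\item[--] for some countable $Z$, no copy has both $s\subsetneq t'$ and
$\supp p'\cap Z\subseteq D$.
\end{itemize}
This set is dense and open, so it has a member $s\in M$ with
$s_0\subseteq s\subseteq b$. The second alternative fails for $s$: we
could choose $Z\in M$, so that $Z\subseteq M$, and then $(p,t,D,k)$
itself would be such a copy. This proves the claim.

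Next we find twins $p,p'\le p^*$ over some $\Delta$, a vertex
$t\in u^p\setminus\Delta$, and $k<\omega$, such that the image $y$ of
$t$ under the isomorphism satisfies:
\begin{enumerate}
\item[(a)] $p\forces\dot d(t)=k$ and $p'\forces\dot d(y)=k$;
\item[(b)] $y\prec t$, and $t\notin W_\xi$ for all ordinals
$\xi\in\Delta$;
\item[(c)] $K^p_t\subseteq\Delta$ in case A, and
$K^p_t\cap\Delta=\emptyset$ in case B.
\end{enumerate}

In case A, take a pattern with $\ell(t)=0$ which is free above some $s$,
and let $\Delta$ be its set $D$. Lengthen $s$ so that its range contains
all ordinals in $\Delta$. Choose a copy $(p',y,\Delta,k)$ with
$s\subsetneq y$, and then a copy $(p,t,\Delta,k)$ with $y\subsetneq t$
and $\supp p\cap\supp p'=\Delta$.

In case B, use the claim to choose, for $\nu<\omega_1$, an increasing
sequence of $s_\nu\in T_\lambda$ and patterns
$(p_\nu,t_\nu,D_\nu,k_\nu)$ free above $s_\nu$, with
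$$\ell(t_\nu)=\nu\quad\text{and}\quad
\supp p_\nu\cap\bigcup_{\mu<\nu}\supp p_\mu\subseteq D_\nu.$$
As in the proof of \ref{ccc}(3), uncountably many $p_\nu$ are pairwise
twins over one set $\Delta$. After thinning out further, we have
$\Delta\subseteq D_\nu$, the numbers $k_\nu$ have a common value $k$,
and the isomorphisms match the vertices $t_\nu$. All members of
$K^{p_\nu}_{t_\nu}$ have length greater than $\nu$, so we may also
assume that $K^{p_\nu}_{t_\nu}\cap\Delta=\emptyset$.

Fix two of the remaining indices, $\mu<\nu$. Let $s\supseteq s_\nu$ have
length greater than $\nu$ and contain all ordinals of $\Delta$ in its
range. Choose a copy $(p',y,D_\nu,k)$ of the $\nu$th pattern with
$s\subsetneq y$ and $\supp p'\cap\supp p_\mu\subseteq D_\nu$. Then
choose a copy $(p,t,D_\mu,k)$ of the $\mu$th pattern with
$y\subsetneq t$ and $\supp p\cap\supp p'\subseteq D_\mu$. We get
$\supp p\cap\supp p'=D_\mu\cap D_\nu=\Delta$. So $p,p'$ are twins over
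$\Delta$, and (a)--(c) hold.

In both cases, let $r$ be the union of $p$ and $p'$, with $y$ added to
$K_t$. We check that $r$ is a condition. In case A we have
$K^{p'}_y=K^p_t$, so $K^p_t\cup\{y\}$ is a clique. In case B, the new
edge is the only one between $u^p\setminus\Delta$ and
$u^{p'}\setminus\Delta$, so $K^p_t\cup\{y\}$ is independent; and no
$K^r_x$ contains both $y$ and $t$. If $c^r(\xi,t)$ and $c^r(\xi,y)$ were
both defined, then $\xi\in\Delta$ and $t\in W_\xi$, against (b).

Since $\eta^{p'}_y=\eta^p_t$, we have $r\le p$, and clearly $r\le p'$.
By (a), $r$ forces that the edge $\{y,t\}$ is monochromatic.
\end{proof}

We now add the collapses. Let $\operatorname{Col}(\omega_1,\alpha)$ be
the set of countable partial functions from $\omega_1$ to $\alpha$. By
the ccc, every $\PP_\alpha$-name for such a function is equivalent to a
countable set of pairs $(\check a,p)$ with $a\in\omega_1\times\alpha$
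and $p\in\PP_\alpha$. We only use names of this form.

\begin{Definition}
$\MM_\beta$ consists of the pairs $(p,f)$ where $p\in\PP_\beta$, $f$ is
a function whose domain is a countable subset of $[\omega_1,\beta)$, and
each $f(\alpha)$ is a $\PP_\alpha$-name for an element of
$\operatorname{Col}(\omega_1,\alpha)$. We let $(p',f')\le(p,f)$ iff
$p'\le p$, $\dom f\subseteq\dom f'$, and
$p'\forces f(\alpha)\subseteq f'(\alpha)$ for all $\alpha\in\dom f$.
\end{Definition}

In the last clause we could equally well write $p'\on\alpha$ for $p'$.
Put $(p,f)\on\alpha=(p\on\alpha,f\on\alpha)$. Then \ref{ccc}(1) holds
for the forcings $\MM_\alpha$ too: given $(q,e)\le(p,f)\on\alpha$ in
$\MM_\alpha$, take $r\le p$ with $r\on\alpha=q$, and use
$(r,e\cup f\on[\alpha,\beta))$. We also note:
\begin{equation}\label{mix}
\begin{split}
&\text{if $(p',f')\le(p,f)$, then $(p',f')$ is equivalent to some
$(p',f'')$}\\
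&\text{such that $\forces f(\alpha)\subseteq f''(\alpha)$ for all
$\alpha\in\dom f$.}
\end{split}
\end{equation}
For $\alpha\in\dom f$, let $f''(\alpha)$ name $f'(\alpha)$ if this
extends $f(\alpha)$, and $f(\alpha)$ otherwise; elsewhere let $f''$
agree with $f'$.

From now on, $H\subseteq\MM_\kappa$ is generic over $V$,
$g=\{p:(p,\emptyset)\in H\}$ is the induced generic filter on
$\PP_\kappa$, and $G$ is its generic graph.

\begin{Lemma}\label{model}
\begin{enumerate}
\item Every $\omega$-sequence of elements of $V$ which lies in $V[H]$
lies in $V[g]$.
\item In $V[H]$, $\kappa=\aleph_2=2^{\aleph_0}$.
\item In $V[H]$, the graph $G$ has size $\aleph_2$ and is
non-reflecting.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\QQ$ be the suborder of $\MM_\kappa$ of all $(p,f)$ with $p$ the
empty condition. It is $\sigma$-closed. By \eqref{mix}, the natural map
from $\PP_\kappa\times\QQ$ to $\MM_\kappa$ is a projection. So, in a
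further extension, $V[H]\subseteq V[g\times h]$ for some generic filter
$g\times h$ on this product. Now (1) follows from Easton's lemma, and
$\omega_1$ is preserved.

The forcing $\MM_\kappa$ is $\kappa$-cc. Indeed, let
$(m_\delta:\delta<\kappa)$ be conditions. If $\delta$ has cofinality
$\omega_1$, then $m_\delta\on\delta\in\MM_\beta$ for some
$\beta<\delta$. As $|\MM_\beta|<\kappa$, Fodor's lemma makes
$m_\delta\on\delta$ constant on a stationary set. Take $\delta<\delta'$
in this set with $m_\delta\in\MM_{\delta'}$. Then
$m_\delta\le m_{\delta'}\on\delta'$, so $m_\delta$ and $m_{\delta'}$ are
compatible. The coordinate $\alpha$ adds a map from a subset of
$\omega_1$ onto $\alpha$, so $\kappa=\aleph_2$ in $V[H]$. Since
$|W_\kappa|=|\PP_\kappa|=\kappa$, we get $2^{\aleph_0}=\kappa$ from (1)
and \ref{generic}(2).

A set of at most $\aleph_1$ vertices of $G$ lies in some $W_\xi$ with
$\xi<\kappa$, so it is countably chromatic by \ref{generic}(3). Finally,
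$V[h]$ has no new countable sequences, so it has the same $W_\kappa$ and
$\PP_\kappa$ as $V$. By Lemma~\ref{uncountable}, applied in $V[h]$, the
graph $G$ is not countably chromatic in $V[h][g]$, and hence not in
$V[H]$.
\end{proof}

It remains to prove the reflection statements. For $\lambda>\kappa$ let
$$\RR_\lambda=\{p\in\PP_\lambda:p\on\kappa\in g\}.$$
The next lemma removes the collapses from the problem. It adapts
Todor\v cevi\'c's argument \cite{T83} that $\sigma$-closed forcing does
not specialize trees.

\begin{Lemma}\label{reduce}
In $V[H]$, let $X$ be a $\sigma$-treeable graph whose subgraphs of size
at most $\aleph_1$ are countably chromatic. Then there are
$\lambda>\kappa$, conditions $p_x\in\RR_\lambda$ and numbers
$k_x<\omega$ $(x\in X)$ such that $p_x$ and $p_y$ are incompatible in
$\RR_\lambda$ whenever $x,y$ are adjacent and $k_x=k_y$.
\end{Lemma}

\begin{proof}
Assume that the vertices of $X$ are ordinals below a cardinal
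$\theta\ge\kappa$. By strong compactness there is an elementary
embedding $j:V\to N$ with critical point $\kappa$, where $N$ is closed
under $\omega$-sequences, and a set $Y\in N$ with $j[\theta]\subseteq Y$
and $|Y|^N<j(\kappa)$. Put $\lambda=j(\kappa)$. The closure of $N$ gives
$j(\MM_\kappa)=\MM_\lambda$, and $j$ is the identity on $\MM_\kappa$.
Let
$$\BB=\{m\in\MM_\lambda:m\on\kappa\in H\}.$$

A filter $H^*\subseteq\BB$ generic over $V[H]$ is $\MM_\lambda$-generic
over $V$ and contains $H$. So $j$ lifts to an embedding of $V[H]$ into
$N[H^*]$. In $N[H^*]$ we have $\lambda=\aleph_2$, so by elementarity the
subgraph of $j(X)$ on its vertices in $Y$ is countably chromatic.
Pulling back a colouring along $j$, we see that $X$ is countably
chromatic in $V[H^*]$. Hence in $V[H]$ there is a $\BB$-name $\dot d$
for a proper colouring of $X$ by $\omega$.

For $(p,f)\in\MM_\lambda$ write $f^+=f\on[\kappa,\lambda)$, and let $F$
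be the set of all these functions $f^+$. For $h,h'\in F$, put
$h'\le^*h$ if $\dom h\subseteq\dom h'$ and there is one $s\in g$ which
forces, in $\PP_\lambda$, that $h(\alpha)\subseteq h'(\alpha)$ for all
$\alpha\in\dom h$. This is a preorder, and in $V[H]$ it has three
properties.

(i) \emph{Every $\le^*$-decreasing sequence $(h_n:n<\omega)$ has a lower
bound.} By \ref{model}(1) the sequence is in $V[g]$. Take
$\PP_\kappa$-names $\dot h_n$ for its terms, and $s\in g$ forcing that
they form a $\le^*$-decreasing sequence in $F$. By the ccc there is a
countable $D\subseteq[\kappa,\lambda)$ in $V$ which $s$ forces to
contain all the domains. For $\alpha\in D$ define a $\PP_\alpha$-name
$h(\alpha)$ as follows. If $s$ is in the generic filter, $h(\alpha)$ is
the union of the interpretations of the names $\dot h_n(\alpha)$, over
those $n$ with $\alpha\in\dom\dot h_n$; otherwise it is empty. The union
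is increasing, so $h\in F$. Any condition in $g$ below $s$ that decides
$\dot h_n$ witnesses $h\le^*h_n$.

(ii) \emph{For $h\in F$ and $x\in X$ there is $(p,f)\in\BB$ deciding
$\dot d(x)$, with $f^+\le^*h$.} The pair consisting of the empty
condition and $h$ is in $\BB$. Extend it to decide $\dot d(x)$, and
apply \eqref{mix}.

(iii) \emph{If $(p,f),(p',f')\in\BB$, $f'^+\le^*f^+$, and $p,p'$ are
compatible in $\RR_\lambda$, then $(p,f)$ and $(p',f')$ are compatible
in $\BB$.} Let $r\le p,p'$ in $\RR_\lambda$, and let $s\in g$ witness
$f'^+\le^*f^+$. Choose $(q,e)\in H$ below $(p,f)\on\kappa$ and
$(p',f')\on\kappa$ with $q\le s$ and $q\le r\on\kappa$. By \ref{ccc}(1)
there is $r'\le r$ with $r'\on\kappa=q$. Then $(r',e\cup f'^+)\in\BB$ is
a common extension.

By \ref{known}(3), $X$ splits into countably many trees in which every
node has countably many predecessors and adjacent nodes are comparable.
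On each of these trees, use (i) and (ii) to choose recursively
$(p_x,f_x)\in\BB$ deciding $\dot d(x)$, with $f_x^+\le^*f_y^+$ for all
predecessors $y$ of $x$. Let $k_x$ code the value decided and the tree
that contains $x$. If $x,y$ are adjacent and $k_x=k_y$, then $(p_x,f_x)$
and $(p_y,f_y)$ are incompatible in $\BB$, because $\dot d$ is proper.
By (iii), $p_x$ and $p_y$ are incompatible in $\RR_\lambda$.
\end{proof}

\begin{Definition}\label{label}
Work in $V[H]$ and fix $\lambda>\kappa$. For $x\in W_\lambda$ fix an
injection $e_x$ of the set of initial segments of $x$ into $\omega$. For
each $p\in\RR_\lambda$, fix lists $x_0,x_1,\dots$ and
$\xi_0,\xi_1,\dots$ of the vertices and the ordinals in $\supp p$,
without repetitions. The \emph{label} of $p$ consists of:
\begin{enumerate}
\item the isomorphism type of $p$ with respect to these lists;
\item the numbers $e_{x_b}(x_a)$, for all $a,b$ with $x_a\in K^p_{x_b}$;
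\item the set $O=\{a:x_a\in W_\kappa\}$, the least $n$ for which the
strings $r_{x_a}\on n$ $(a\in O)$ are distinct, and these strings;
\item for each $a\in O$, the number of $y\in K_{x_a}$ with
$r_y\on n\ne r_{x_a}\on n$.
\end{enumerate}
If $p,p'$ have the same label, the \emph{type} of the ordered pair
$(p,p')$ records which of the equations $x_a=x'_b$ and $\xi_a=\xi'_b$
hold and, for $a,b\in O$, which of the relations $x_a\in K_{x'_b}$ and
$x'_b\in K_{x_a}$ hold.
\end{Definition}

By \ref{generic}(2) the label is a well-defined finite object. So there
are countably many labels, and finitely many types for each label.

\begin{Lemma}\label{antichain}
Let $\gamma\ge\omega$, and let $(p_i:i<\gamma)$ be pairwise incompatible
in $\RR_\lambda$. Assume that all $p_i$ have the same label, and that
all pairs $(p_i,p_j)$ with $i<j$ have the same type. Then there are
$z_i\in W_\kappa$ such that $z_i\in K_{z_j}$ whenever $i<j<\gamma$.
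\end{Lemma}

\begin{proof}
Write $x^i_a$ for the listed vertices of $p_i$. If $x^i_a=x^j_b$ for
$i<j$, then $x^1_a=x^2_b=x^0_a=x^1_b$, so $a=b$. The same holds for the
ordinals. Thus the supports form a $\Delta$-system, and each member of
the root $\Delta$ has the same position in all the lists. If
$x^0_b\in\Delta$ and $x^0_a\in K^{p_0}_{x^0_b}$, then by \ref{label}(2)
the vertex $x^i_a$ does not depend on $i$, so it is in $\Delta$. Hence
the $p_i$ are pairwise twins over $\Delta$.

Choose $q\in g$ below $p_0\on\kappa$ and $p_1\on\kappa$. Since $p_0$ and
$p_1$ are incompatible in $\RR_\lambda$, Lemma~\ref{amalg} shows that an
edge of $q$, and so of $G$, joins some $x^0_a\notin\Delta$ to some
$x^1_b\notin\Delta$. Here $a,b\in O$. The vertices $x^i_a$ $(i<\gamma)$
are distinct, and so are the vertices $x^i_b$. As the type is constant,
one of the following holds:
$$x^i_a\in K_{x^j_b}\ \text{ for all }i<j,
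\qquad\text{or}\qquad
x^j_b\in K_{x^i_a}\ \text{ for all }i<j.$$

Suppose $a\ne b$. By \ref{label}(3), $r_{x^i_a}\on n\ne r_{x^j_b}\on n$
for all $i,j$. In the first alternative, the number recorded for $b$ in
\ref{label}(4) would be at least $j$ for every $j<\omega$. In the
second, the number recorded for $a$ would be infinite. So $a=b$. The
second alternative now gives infinitely many vertices of strictly
decreasing lengths, which is impossible. Hence $z_i=x^i_a$ is as
required.
\end{proof}

\begin{proof}[Proof of \ref{main}]
By \ref{generic}(1) and \ref{model}, the cardinal arithmetic in $V[H]$
and the graph $G$ are as stated. We verify reflection in $V[H]$.

\emph{Case A.} By \ref{known}(1) it suffices to show that a tree $S$ is
special if all its subsets of size at most $\aleph_1$ are special. Such
a tree has no uncountable chain, so its comparability graph is
$\sigma$-treeable. Take $p_x$ and $k_x$ from Lemma~\ref{reduce}, and
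split $S$ into countably many parts according to $k_x$ and the label of
$p_x$.

Suppose that some part is not special. Colour each pair $x<y$ in this
part by the type of $(p_x,p_y)$. By \ref{known}(4) there is a
homogeneous chain of type $\omega+2$. The conditions along it are
pairwise incompatible, so Lemma~\ref{antichain} gives vertices $z_i$ for
$i<\omega+2$. The infinite set $\{z_i:i<\omega\}$ is contained in both
$K_{z_\omega}$ and $K_{z_{\omega+1}}$. By \ref{generic}(2), the sequence
$(r_{z_i}:i<\omega)$ converges to both of the distinct points
$r_{z_\omega}$ and $r_{z_{\omega+1}}$, a contradiction. So every part is
special, and so is $S$.

\emph{Case B.} By Theorem~\ref{squarefree} it suffices to consider a
chordal graph $X$ whose subgraphs of size at most $\aleph_1$ are
countably chromatic. It has no uncountable clique, so it is
$\sigma$-treeable by \ref{known}(2). Again take $p_x$ and $k_x$ from
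Lemma~\ref{reduce}, and split $X$ according to $k_x$ and the label of
$p_x$.

No part contains an infinite clique. Otherwise Ramsey's theorem would
give a sequence as in Lemma~\ref{antichain} with $\gamma=\omega$, and
$z_0,z_1,z_2$ would form a triangle in $G$. So, in the orientation from
\ref{known}(2), each vertex has finitely many in-neighbours in its own
part. Split each part further according to this number. In a piece where
the number is $m$, every nonempty finite subgraph has a vertex of degree
at most $2m$, and so can be coloured with $2m+1$ colours. By compactness
the same is true of the whole piece. Hence $X$ is countably chromatic.
\end{proof}

\end{document}
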